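\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\defn}[1]{\textit{\textbf{#1}}}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf\boldmath #1.}}
\newcommand{\dec}{\operatorname{dec}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{In-Place Parallel Partition with Optimal Span\\ and a Single Pass over Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic algorithm for parallel partition with work $O(n)$, span $O(\log n)$, and $O(\log n)$ words of stack. It never accesses a memory cell concurrently, and its span bound holds even when threads must be forked two at a time. On an input of $m$ cache lines it incurs $O(m)$ cache misses, without knowing the line size $b$.

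With randomization we reduce the number of misses to $(1+O(1/\log n))m$, for every $b$ and with the same worst-case work, span and space. Kuszmaul and Westover had obtained $(1+o(1))m$ misses with span $O(\log n\log\log n)$, for $b=o(\log\log n)$ and with parallel loops launched at unit cost.

We also show that randomization is necessary. On large inputs, a deterministic algorithm with $(1+\eps)m$ misses needs span $\Omega(\eps^{-1}\log n)$. We match this bound whenever $\eps\ge\log(b\log n)/\log n$.
\end{abstract}

\section{Introduction}

The \defn{parallel partition} problem is to reorder an array so that the elements passing a given test come before those that fail it. It is the main step of parallel quicksort and the usual way to filter an array.

The textbook solution, based on prefix sums, has work $O(n)$ and span $O(\log n)$ and needs neither concurrent reads nor concurrent writes \cite{Blelloch}. It does, however, need $\Theta(n)$ extra words, and it passes over memory several times. The serial algorithm needs $O(1)$ extra words and loads each cache line once. We ask whether one algorithm can have the advantages of both.

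Kuszmaul and Westover \cite{KW} came close. They gave an in-place exclusive-read exclusive-write (EREW) algorithm with linear work and span $O(\log n\log\log n)$. Combining it with a randomized form of the strided algorithm of \cite{FP,FriasPetit}, they obtained $(1+O(\delta))n/b$ cache misses with span $O(\log n\log\log n+b\delta^{-2}\log n)$, where $b$ is the size of a cache line. These bounds charge constant span for launching a parallel loop. When threads are forked two at a time, as in the binary-forking model \cite{BFGS}, their prefix-sum algorithm has span $\Theta(\log^2 n)$. It also relies on comparing elements with one another, and on overwriting duplicates.

Gu, Obeya and Shun \cite{GOS} later defined the \defn{strong PIP} (parallel in-place) model, which allows binary forking and $O(\log n)$ words of stack. Their partition algorithm in this model is not work-efficient. Hutton and Melrod \cite{HM} gave work-efficient strong PIP algorithms for merging and shuffling.

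Most recently, Goodrich and Sridhar \cite{GS} partitioned in linear work and $O(\log n)$ time on a synchronous EREW PRAM with $n$ processors and $O(1)$ private words each. They also showed how to stay in place on fewer processors. For the logarithmic bound, the processors hold the entire input in their private memories while the array is used for prefix sums. This has no in-place counterpart for fork-join programs, where a thread's memory disappears when the thread ends. Their result does not include a bound on cache misses.

\paragraph{Results}
All of our algorithms are EREW, run in the strong PIP model, and have work $O(n)$. They handle elements only by testing and swapping them. Write $m=\lceil n/b\rceil$, and assume, as in \cite{KW}, a cache of polylogarithmically many lines.
\begin{enumerate}
\item A deterministic algorithm has span $O(\log n)$ and incurs $O(m)$ cache misses, without knowing the parameters of the cache (Theorem~\ref{thm:span} and Proposition~\ref{prop:oblivious}).
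\item For every $b$, a randomized algorithm has worst-case span $O(\log n)$ and incurs $(1+O(1/\log n))m$ misses with high probability in $m$ (Theorem~\ref{thm:random}).
\item For $1/\log n\le\eps\le1$, a deterministic algorithm incurs $(1+O(\eps))m$ misses with span $O(\eps^{-1}\log n+\eps^{-2}\log(b\log n))$ (Theorem~\ref{thm:det}).
\item If $m$ is large compared with the cache, then every deterministic EREW algorithm with at most $(1+\eps)m$ misses has span $\Omega(\eps^{-1}\log n)$, even if it is not in place (Theorem~\ref{thm:lower}).
\end{enumerate}
Any correct algorithm must access all but one of the cells. It therefore needs work $\Omega(n)$, span $\Omega(\log n)$, and $m-1$ misses. So the second result is optimal in all three measures, including the leading constant for misses, and the fourth shows that it cannot be derandomized. To our knowledge, no in-place fork-join algorithm with linear work and span $O(\log n)$ was known before, even with randomization and with no regard for the cache.

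\paragraph{Outline}
Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:span} achieves span $O(\log n)$, and Section~\ref{sec:cache} adds optimal cache behavior. Section~\ref{sec:det} proves the upper and lower bounds for deterministic algorithms. Section~\ref{sec:open} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Workflow Model}
We use binary fork-join parallelism on a RAM with $\Theta(\log n)$-bit words. A thread may fork two children, give each its own copy of $O(1)$ argument words, wait for both, and receive $O(1)$ words from each. A parallel-for-loop of range $R$ is a balanced tree of forks, and adds $O(\log R)$ to the span. Sums and minima over its iterations can be formed at the joins. A randomized algorithm may draw a uniform integer from a given range in constant time.

The instructions of an execution form a DAG of out-degree at most two. Its size is the \defn{work}, and the length of its longest path is the \defn{span}. The \defn{serial execution} finishes the first child of each fork before it starts the second.

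\paragraph{Memory Model}
An algorithm is \defn{EREW} if any two accesses to the same cell are ordered by the DAG. Once its random choices are fixed, such an algorithm produces the same DAG and the same values under every schedule.

Auxiliary memory is allocated only on the stack. A thread may allocate an array for itself and its descendants, and releases it before it ends. The \defn{space} is the largest number of auxiliary words in use during the serial execution. We call an algorithm \defn{in-place} if its space is $O(\log n)$. Under work stealing it then uses $O(\log n)$ words per processor \cite{BL,GOS}.

\paragraph{The Parallel Partition Problem}
The input is an array $A[0,n)$ and a constant-time test $\dec$. Following \cite{KW}, the \defn{type} of an element is \defn{predecessor} if it passes the test and \defn{successor} otherwise. The array is \defn{partitioned} if all predecessors precede all successors. If there are $t$ predecessors, then the successors in $[0,t)$ and the predecessors in $[t,n)$ are \defn{misplaced}; there are equally many of each. A set of cells is \defn{pure} if its elements all have the same type.

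A \defn{view} is a sequence of distinct cells whose $i$-th address can be computed in constant time from $O(1)$ words. Any algorithm for arrays can be run on a view. Throughout, $n$ exceeds a sufficiently large constant, and
\[
L=\lceil\log_2 n\rceil,\qquad w=L^3 .
\]

The following observation lets us set a short suffix aside until the end.

\begin{lemma}\label{lem:merge}
If $A[0,n-r)$ and $A[n-r,n)$ are each partitioned, then $A$ can be partitioned by two binary searches and one exchange of two intervals of length at most $r$.
\end{lemma}
\begin{proof}
Find the number $u$ of successors in the first part and the number $v$ of predecessors in the second. Exchange the first $\min(u,v)$ of those successors with the last $\min(u,v)$ of those predecessors.
\end{proof}

An exchange of two intervals of length $r$ is a parallel-for-loop, with work $O(r)$ and with span and space $O(\log r)$.

\section{An In-Place Partition Algorithm with Span $O(\log n)$}\label{sec:span}

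\paragraph{Algorithm Outline}
We can afford only a constant number of loops over the whole array. The first makes almost every chunk of $w$ consecutive cells pure. The others compute ranks, so that the $j$-th misplaced chunk on the left can be swapped with the $j$-th misplaced chunk on the right.

The ranks must be stored in the array itself. Storing numbers in the arrangement of elements is an old technique \cite{Munro}, and it is the basis of \cite{KW,HM}. Pure blocks, and bits encoded by exchanging the two types, are used in serial stable partitioning \cite{MRS,KP}. The difficulty here is that one type may be rare and scattered, so that there is no supply of such bits to start from.

We resolve this locally. A pure range needs no stored counts. Any other range contains both types, and so can lend itself the elements needed to write its counts down.

\paragraph{Short Views}
We begin with the case of polylogarithmic length.

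\begin{lemma}\label{lem:short}
A view of length $\ell\le L^4$ can be partitioned with work $O(\ell)$, span $O(\log L)$ and space $O(L)$.
\end{lemma}
\begin{proof}
If $\ell\le L$, use ordinary prefix sums on the stack to list the positions of the misplaced successors and of the misplaced predecessors. Then swap corresponding entries.

Otherwise let $k=\lfloor\sqrt L\rfloor$. Cut the view into $k$ nearly equal parts, partition them recursively in parallel, and record their predecessor counts. The misplaced successors of part $i$ now occupy an interval of the view. Their ranks among all misplaced successors also form an interval $I_i$. Define $J_i$ in the same way for misplaced predecessors. All these intervals are obtained from the counts by prefix sums.

Make $k$ copies of the description of each interval, so that reads are exclusive. For all $k^2$ pairs $(i,i')$ in parallel, exchange the misplaced successors and predecessors whose ranks lie in $I_i\cap J_{i'}$. Outside its recursive calls, this takes work $O(k^2+\ell)=O(\ell)$, span $O(\log L)$ and space $O(L)$. The recursion has constant depth.
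\end{proof}

\paragraph{Sweeps}
Over $N\le n$ items we place an $L$-ary tree. A node of height $h$ covers $L^h$ consecutive items, except that the last node of each height may cover fewer. The root has height $H=\lceil\log_LN\rceil$. There are $O(N/L^h+H)$ nodes of height at least $h$, and $O(N)$ in total.

A \defn{sweep} is a recursion over this tree that visits the children of each node in a parallel-for-loop. All our sweeps obey two rules.
\begin{itemize}
\item Outside its recursive calls, a node has span $O(\log L)$ and performs $O(w)$ work per child. A leaf performs $O(w)$ work.
\item A node keeps only $O(1)$ words while its children run. It may use $O(L)$ words at other times.
\end{itemize}
Since $H\log L=O(L)$, a sweep has work $O(Nw)$, span $O(L)$ and space $O(L)$.

\paragraph{A Purification Phase}
Divide a prefix of $A$ into $N=\lfloor n/w\rfloor$ \defn{chunks} of $w$ cells.

\begin{lemma}\label{lem:pure}
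One sweep makes every chunk except the last pure.
\end{lemma}
\begin{proof}
Each node ensures that all of its chunks except its last are pure. This is vacuous at a leaf. An internal node first recurses. It then applies Lemma~\ref{lem:short} to the view formed by the last chunks of its children, which has length at most $Lw=L^4$. At most one of these chunks is now impure, and the node exchanges that chunk with its last one.
\end{proof}

\paragraph{A Pairing Phase}
We state this phase generally, because later sections use it too. There are $N\le n$ items, numbered from $0$, that own disjoint sets of cells. Each item owns a pure \defn{header} of $w$ cells, whose location is computable in constant time. The type of an item is the type of its header.

Given $\tau$, let $x_0<x_1<\cdots$ be the successor items with index less than $\tau$. Let $y_0<y_1<\cdots$ be the predecessor items with index at least $\tau$. Let $\kappa$ be the length of the shorter of these lists.

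\begin{lemma}\label{lem:pair}
Let $G(x,y)$ be a procedure that accesses only cells owned by items $x$ and $y$, and its own stack. The calls $G(x_j,y_j)$ for $j<\kappa$ can be made in parallel with additional work $O(Nw)$, span $O(L)$ and space $O(L)$. Each call finds its two items unchanged, and all other items end up unchanged.
\end{lemma}
\begin{proof}
A \defn{field} consists of one reference cell and $L+1$ data cells. Its value is the integer whose $i$-th bit is $1$ exactly when the $i$-th data cell differs in type from the reference cell. A pure field has value $0$.

Let $F$ and $F'$ be pure fields of opposite types, and let $0\le a\le n$. To \defn{toggle} $a$ between $F$ and $F'$, swap their $i$-th data cells for each $1$-bit $i$ of $a$. Both fields then have value $a$. Toggling $a$ a second time restores them exactly. Reading and toggling take work $O(L)$, and span and space $O(\log L)$. Reference cells never move.

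We divide each header into
\begin{itemize}
\item a type cell, which never moves;
\item three fields \textsf{Mail}, \textsf{Ink} and \textsf{Partner};
\item for each height $1\le h\le H$, the fields $\textsf{Total}_h$, $\textsf{Lender}_h$, and $\textsf{Sum}_{h,i}$ for $0\le i<L$.
\end{itemize}
These occupy $1+(3+H(L+2))(L+2)\le w$ cells. Call a node pure if all of its items have the same type.

\emph{Step 1: storing counts.} Perform a sweep in which each node returns its first item of each type, if there is one. Consider a node $v$ of height $h\ge1$ with first item $f$, after its children have finished. If $v$ is pure, it writes nothing. Otherwise let $e$ be its first item whose type differs from that of $f$. The node stores
\begin{itemize}
\item $e$ in $\textsf{Lender}_h$;
\item its number of predecessor items in $\textsf{Total}_h$;
\item the number of predecessor items in its first $i$ children in $\textsf{Sum}_{h,i}$, for each child $i$.
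\end{itemize}
Each value is toggled between the named field of $f$ and the same field of $e$. Nodes of equal height have disjoint items, and nodes of different heights use different fields, so these writes do not interfere.

To obtain the values, $v$ inspects the first item of each child. If the child is impure, then its count is in that item's $\textsf{Total}_{h-1}$ field, and is nonzero. Otherwise that field is zero (or absent, for a leaf), and the count follows from the type cell. The node then computes prefix sums in a temporary array of $L$ words. This array is allocated only after the children have finished.

\emph{Step 2: reading ranks.} The \defn{offset} of a node is the number of predecessor items before its range. A further sweep can now tell every node its offset. A node reads the type cell and the $\textsf{Lender}_h$ field of its first item, and then forks. It is pure exactly when this field is zero. If it is pure, the thread for child $i$ computes the child's offset arithmetically. Otherwise that thread reads $\textsf{Sum}_{h,i}$ and adds the parent's offset.

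Different threads read different fields, and the stored counts are not altered, so this sweep can be repeated. Compute $\kappa$ and the number of predecessor items before $\tau$ beforehand, by summation, and pass them down. Each leaf then learns whether it is an $x_j$ or a $y_j$ with $j<\kappa$, and if so it learns $j$.

\emph{Step 3: meeting.} The items $x_j$ and $y_j$ communicate through the \textsf{Mail} field of item $j$. They have opposite types, so exactly one of them differs in type from item $j$. Call that one the writer and the other the reader. Each learns its role from the reference cell of this \textsf{Mail} field. We run the sweep of Step 2 four times, with the $x_j$ active in the first and third runs and the $y_j$ active in the second and fourth.
\begin{itemize}
\item In the first two runs, an active writer toggles its own index between its \textsf{Ink} field and the \textsf{Mail} field of item $j$.
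\item In the last two runs, an active reader reads that index and undoes the toggle. It now knows both $x_j$ and $y_j$, and toggles the value $y_j$ between their \textsf{Partner} fields.
\end{itemize}
Each run has one active leaf for each $j$, and different values of $j$ involve different fields. None of these fields is used by the tree. All accesses are therefore exclusive.

\emph{Step 4: cleaning up.} In one more sweep, each impure node reads its stored values, including its lender, and toggles them again. Now only \textsf{Partner} fields are altered. Finally, in parallel for each $x<\tau$, read the value $y$ in the \textsf{Partner} field of $x$. If $y\ne0$, undo that toggle and call $G(x,y)$. Since $y_j\ge\tau\ge1$ whenever $\kappa>0$, this makes exactly the required calls. Each item is accessed by at most one iteration.

In total we have used a constant number of sweeps and parallel loops.
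\end{proof}

\begin{corollary}\label{cor:blocks}
Consider $N$ consecutive blocks of $B\ge w$ cells, each ending in a pure header. They can be partitioned according to the types of their headers by exchanging only the $d$ misplaced blocks. This takes span and space $O(L)$, and work $O(Nw)$ in addition to the $O(dB)$ for the exchanges.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:pair} with $\tau$ equal to the number of predecessor headers, and let $G$ exchange two blocks.
\end{proof}

The full algorithm applies Lemma~\ref{lem:pure}, and then Corollary~\ref{cor:blocks} to all chunks except the last, with $B=w$. Fewer than $2w$ cells remain. It partitions these by Lemma~\ref{lem:short} and finishes with Lemma~\ref{lem:merge}. This proves:

\begin{theorem}\label{thm:span}
There is a deterministic in-place EREW partition algorithm with work $O(n)$ and span $O(\log n)$. It accesses elements only by swapping them and evaluating $\dec$.
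\end{theorem}

When we run this algorithm on a view of length $\ell$, we define its parameters from $\ell$. Its span is then $O(\log\ell)$.

\section{A Cache-Optimal Partition Algorithm}\label{sec:cache}

\paragraph{Modeling Cache Misses}
The array starts at a line boundary and occupies $m=\lceil n/b\rceil$ lines of $b$ cells. The cache holds $M$ lines. As in \cite{KW}, we take $M$ to be a polylogarithm of our choice; $M\ge L^{15}$ suffices for all the upper bounds. The $O(L)$ words of stack stay in cache, and we count the misses on $A$ in the serial execution. This is the usual measure for fork-join programs. See \cite{ABB} for the additive overhead of work stealing, which is proportional to $M$, the span, and the number of processors.

We also follow \cite{KW} in assuming optimal replacement, so an analysis may choose which lines to keep. By the theorem of Sleator and Tarjan \cite{ST}, LRU with $KM$ lines incurs at most $1+1/(K-1)$ times the optimal number of misses for $M$ lines. Taking $K=L$ transfers all our upper bounds to LRU.

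\begin{proposition}\label{prop:oblivious}
The algorithm of Theorem~\ref{thm:span} incurs $O(m)$ cache misses.
\end{proposition}
\begin{proof}
We may assume $m>L^4$, since otherwise $A$ fits in cache. Consider any sweep over the chunks, and let $h$ be the least integer with $L^h\ge b$. The nodes above height $h$ perform a total of $O(w(N/b+H))=O(m+L^4)=O(m)$ work, which also bounds their misses.

There are at most $N/b+1$ subtrees of height $h$. Each covers at most $bL$ chunks, and so occupies $O(L^4)$ lines. We keep these lines in cache while the subtree runs. The accesses that subtrees make to their own ranges therefore cost $O(m)$ misses in total.

A subtree leaves its own range only in Step 3 of Lemma~\ref{lem:pair}, where it accesses chunks $j$, $x_j$ and $y_j$. In the serial execution, $j$ increases over the course of each sweep, and hence so do $x_j$ and $y_j$. We keep the latest chunk of each of these three sequences in cache, so each sequence loads each line at most once. The same argument covers the summations and the final loop of Step 4. Handling the suffix costs $O(m)$.
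\end{proof}

If $n/b<L^{14}$, then $A$ fits in cache, and Theorem~\ref{thm:span} incurs at most $m$ misses. For the remaining upper bounds we therefore assume $n/b\ge L^{14}$. A \defn{piece} is an aligned interval of
\[
P=bL^4
\]
cells. We use two consequences of the results so far.
\begin{itemize}
\item[(F1)] For $B\ge P$, Corollary~\ref{cor:blocks} incurs $O(Nw+dB/b)$ misses. Here the misses outside the exchanges are bounded by the work.
\item[(F2)] Let $\eps\ge1/L$. If all but a suffix of length $O(\eps n)$ is partitioned, then we can finish with work $O(n)$, span $O(L)$ and $O(\eps m)$ misses. This follows from Theorem~\ref{thm:span}, Proposition~\ref{prop:oblivious} and Lemma~\ref{lem:merge}.
\end{itemize}

\paragraph{Striding with a Short Seed}
The Smoothed Striding Algorithm of \cite{KW} arranges the array in rows, shifts each row at random, and partitions each column. All columns then have nearly the same proportion of predecessors. We use the same idea with three changes.

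First, each column is itself partitioned in parallel, which removes the factor $b$ from the span. Second, a table of independent shifts is too large to copy to every thread, so we generate the shifts from $O(1)$ words. This guarantees only that \emph{most} columns are balanced. Third, we clean up with Corollary~\ref{cor:blocks}, which moves only misplaced pieces and so tolerates a few bad columns.

\paragraph{Formal Algorithm Description}
Let $Y=\sqrt{n/(L^2P)}\ge L^4$, and let $q$ be a prime in $[Y/2,Y]$. One exists by Bertrand's postulate. Parallel trial division finds it in place with work $O(n^{3/4})$ and span $O(L)$. Set $s=\lfloor n/(q^2P)\rfloor$, so that
\[
L^2\le s\le4L^2\le q .
\]
Index the first $sq^2$ pieces lexicographically by triples $(j,x,y)$, with $0\le j<s$ and $x,y\in\F_q$. We call $j$ the \defn{row} of the piece. Fewer than $q^2P$ cells are left over.

Fix an even constant $k$. Choose a uniformly random polynomial $\psi$ over $\F_q$ in two variables, of degree less than $k$ in each. By interpolation, its values are uniform and $k$-wise independent. For each $z\in\F_q$, the thread responsible for $z$ independently draws a uniform $r_z\in\F_q$. For $z,u\in\F_q$, the \defn{group} $U_{z,u}$ consists of the pieces
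\[
\bigl(j,\;u+r_zj,\;z+\psi(j,u+r_zj)\bigr),\qquad j=0,\dots,s-1,
\]
in this order. Each piece $(j,x,y)$ belongs to exactly one group, namely the one with $z=y-\psi(j,x)$ and $u=x-r_zj$. Each group is a view. Let $\mu_{z,u}$ be its fraction of predecessors. The algorithm has three steps.
\begin{enumerate}
\item In parallel over $z$ and then $u$, partition $U_{z,u}$ by Theorem~\ref{thm:span}. Let $a_{z,u}=\min(\lfloor s\mu_{z,u}\rfloor,s-1)$. If $a_{z,u}<s-1$, exchange the group's pieces in rows $a_{z,u}$ and $s-1$.
\item Partition the pieces in rows $0,\dots,s-2$ by Corollary~\ref{cor:blocks}.
\item Finish by (F2), with the last row and the leftover cells as the suffix.
\end{enumerate}
After Step 1, the pieces of $U_{z,u}$ in rows $j<a_{z,u}$ contain only predecessors, and those in rows $a_{z,u}\le j\le s-2$ contain only successors. So Step 2 partitions those rows completely, whatever the random choices were.

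\paragraph{Algorithm Analysis}
Let $\mu$ be the fraction of predecessors in the $sq^2$ pieces.

\begin{proposition}\label{prop:balance}
With probability at least $1-k^kq^{1-k/2}-e^{-q/(2L^2)}$,
\[
\frac1{q^2}\sum_{z,u}|\mu_{z,u}-\mu|\le\frac2L .
\]
\end{proposition}
\begin{proof}
Let $\varphi(j,x,y)$ be the fraction of predecessors in piece $(j,x,y)$ of the input, and put
\[
\nu_z=\frac1{sq}\sum_{j,x}\varphi\bigl(j,x,z+\psi(j,x)\bigr).
\]
This is an average of $sq$ variables in $[0,1]$ that are $k$-wise independent, and its mean is $\mu$. We use the standard moment argument (see, e.g., \cite{BR}). In the expansion of the $k$-th moment of the centered sum, a term vanishes unless every index in it occurs at least twice. At most $k^k(sq)^{k/2}$ terms remain, each of absolute value at most $1$. By Markov's inequality and $s\ge L^2$,
\[
\Pr\bigl[|\nu_z-\mu|>1/L\bigr]\le k^k\bigl(L^2/(sq)\bigr)^{k/2}\le k^kq^{-k/2}.
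\]
Take a union bound over the $q$ values of $z$.

Now fix $\psi$, and let $D_z=q^{-1}\sum_u|\mu_{z,u}-\nu_z|$. For uniform $u$ and $r_z$, the values $u+r_zj$ are uniform and pairwise independent. Thus $\mu_{z,u}$ has mean $\nu_z$ and variance at most $1/(4s)$, which gives $\E[D_z]\le1/(2L)$. The $D_z$ lie in $[0,1]$, and they are independent because $D_z$ depends only on $r_z$. By Hoeffding's inequality, their average exceeds $1/L$ with probability at most $e^{-q/(2L^2)}$. The triangle inequality completes the proof.
\end{proof}

\begin{theorem}\label{thm:random}
For every line size $b$ and every constant $c>0$, there is an in-place EREW partition algorithm with worst-case work $O(n)$ and worst-case span $O(\log n)$ that incurs
\[
\bigl(1+O(1/\log n)\bigr)m
\]
cache misses with probability $1-O(m^{-c})$. It incurs $O(m)$ misses in the worst case.
\end{theorem}
\begin{proof}
The bounds on work, span and space follow from Theorem~\ref{thm:span} and Corollary~\ref{cor:blocks}. The coefficients of $\psi$ and the value $r_z$ are passed as arguments, so reads are exclusive.

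A group occupies at most $4L^6$ lines and fits in cache. Hence Step 1 incurs at most $m$ misses. The suffix in Step 3 has length at most $2q^2P\le2n/L^2$, so that step incurs $O(m/L)$ misses.

In Step 2 there are $N\le m/L^4$ pieces. By (F1) the step incurs $O(m/L+dL^4)$ misses, where $d$ is the number of misplaced pieces. This is always $O(m)$.

Let $\bar a$ be the average of the $a_{z,u}$, so that there are $\bar aq^2$ predecessor pieces. A successor piece in row $j$ can be misplaced only if $j<\bar a$, and a predecessor piece only if $j+1>\bar a$. Thus $U_{z,u}$ has at most $|a_{z,u}-\bar a|+1$ misplaced pieces. We also have $|a_{z,u}-s\mu_{z,u}|\le1$, and hence $|\bar a-s\mu|\le1$. When the conclusion of Proposition~\ref{prop:balance} holds,
\[
d\le\sum_{z,u}\bigl(s|\mu_{z,u}-\mu|+3\bigr)\le q^2(2s/L+3)=O(m/L^5).
\]
Step 2 then incurs $O(m/L)$ misses.

Finally, $n/b\ge L^{14}$ gives $q=\Omega(m^{2/7})$ and $q/L^2=\Omega(\sqrt q)$. The failure probability is therefore $O(m^{-c})$ for a large enough constant $k$.
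\end{proof}

\section{The Cost of Determinism}\label{sec:det}

We now show that a deterministic algorithm can also come close to a single pass, but only by paying in span.

\subsection{An Upper Bound}

\paragraph{Algorithm Outline}
We scan inward from both ends of the array. A thread takes an unfinished block from each side and works on the pair until one of them is finished. This is the block neutralization scheme of Tsigas and Zhang \cite{TZ}, who hand out blocks using atomic operations. We hand them out in rounds using Lemma~\ref{lem:pair}. An unfinished block is left in a state from which its scan can be resumed cheaply.

\paragraph{Blocks and Visits}
Let $1/L\le\eps\le1$, and put
\[
s=\lceil1/\eps\rceil,\qquad N=\Bigl\lfloor\frac n{(s+1)P}\Bigr\rfloor,\qquad g=\lceil\eps N\rceil .
\]
The array begins with $N$ \defn{blocks} of $s$ pieces each. The next $N$ pieces serve as \defn{buffers}, one for each block. The buffers and the leftover cells form a suffix of length $O(\eps n)$. The header of a block is its last $w$ cells.

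A block is initially \defn{fresh}, and may later be assigned to the left or to the right. For a left block, predecessors are \defn{good} and successors are \defn{bad}. For a right block it is the reverse. Between operations, every assigned block is in one of two states:
\begin{itemize}
\item \defn{closed}: all of its elements are good;
\item \defn{open}: its header is entirely bad, and all pieces before its \defn{current piece} are entirely good. The current piece is the first piece whose last cell is bad.
\end{itemize}
So the header is always pure and reveals the state. The current piece of an open block can be found with $s$ probes.

To \defn{advance} a block, apply Theorem~\ref{thm:span} to the view formed by the current piece followed by the buffer, putting good elements first. If the piece is now entirely good, move on to the next piece and repeat. If the pieces run out, the block is closed. Otherwise we stop at a piece whose last cell is bad, and the whole buffer is then bad. We call such a block \defn{stuck}. To \defn{park} a stuck block, exchange its header with $w$ cells of its buffer. This leaves it open, with the same current piece.

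There are two kinds of \defn{visit}.
\begin{itemize}
\item A \defn{first visit} advances a newly assigned block from its first piece, and parks it if it gets stuck.
\item A \defn{joint visit} takes an open left block and an open right block, finds their current pieces, and advances both. As long as both are stuck, it exchanges their buffers and advances both again. At the end it parks the block that is still stuck, if there is one.
\end{itemize}

\begin{lemma}\label{lem:visit}
A joint visit closes at least one block. Any visit has work $O(sP)$, span $O(s\log P)$ and space $O(L)$. It incurs $O(L^4)$ misses, apart from loading once each piece that has never been current before.
\end{lemma}
\begin{proof}
When the buffers of two stuck blocks are exchanged, each block receives $P$ good elements. Each therefore completes at least one more piece. So a visit makes $O(s)$ calls to Theorem~\ref{thm:span}, each on $2P$ cells, and a joint visit ends only when some block is closed.

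Keep the current pieces and the buffers in cache. Apart from new pieces, for each of its blocks the visit loads the buffer, the header, the piece at which it resumes, and at most $s\le L$ probed cells.
\end{proof}

\paragraph{The Rounds}
The left blocks always form a prefix of the sequence of blocks, and the right blocks form a suffix. Each side has at most $g$ open blocks. While at least $2g$ blocks are fresh, we perform the following round.
\begin{enumerate}
\item Count the open blocks on each side. If a side has $o$ of them, assign the next $g-o$ fresh blocks to it, and make their first visits in parallel.
\item Apply Lemma~\ref{lem:pair} to the left blocks followed by the right blocks, with $\tau$ the number of left blocks and $G$ the joint visit. Each block owns its buffer.
\end{enumerate}
Open left blocks have successor headers and open right blocks have predecessor headers, so Step 2 pairs exactly the intended blocks.

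When the rounds end, apply Corollary~\ref{cor:blocks} separately to the left blocks and to the right blocks. This moves the open blocks next to the fresh ones. The sequence of blocks now consists of a run of predecessors, at most $4g$ unfinished blocks, and a run of successors. Partition the middle part by Theorem~\ref{thm:span}, and finish by (F2).

\begin{theorem}\label{thm:det}
For every $b$ and every $1/L\le\eps\le1$, there is a deterministic in-place EREW partition algorithm with work $O(n)$, at most $(1+O(\eps))m$ cache misses, and span
\[
O\bigl(\eps^{-1}\log n+\eps^{-2}\log(b\log n)\bigr).
\]
\end{theorem}
\begin{proof}
Suppose that $o_1,o_2\le g$ blocks are open on the two sides after Step 1 of a round. Then Step 1 closed $2g-o_1-o_2$ blocks, and Step 2 closes at least $\min(o_1,o_2)$. Each round thus closes at least $g$ blocks, so there are at most $1/\eps$ rounds. Each has span $O(L+s\log P)$, which gives the span bound.

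There are at most $N$ first visits and at most $N$ joint visits. By Lemma~\ref{lem:visit}, they perform $O(NsP)=O(n)$ work and incur $m+O(NL^4)=m+O(\eps m)$ misses. Counting and pairing take $O(Nw)$ work per round. Over all rounds this is $O(Nsw)=O(m/L)$, which also bounds their misses.

Each final application of Corollary~\ref{cor:blocks} moves at most $2g$ blocks, and $gsP=O(\eps n)$. By (F1), Proposition~\ref{prop:oblivious} and (F2), the steps after the rounds cost $O(\eps m)$ misses and $O(n)$ work.
\end{proof}

\subsection{A Lower Bound}

The lower bound applies to a wider class of algorithms. They may compare, copy and move elements, but may not create them. They may use any amount of auxiliary memory, and accesses to that memory never count as misses. The cache may have any size $M$ and any replacement policy. Each instruction accesses at most one cell, and the output must be left in $A$.

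The idea is to run the algorithm on an array of predecessors. At any moment, all unread cells might hold successors. To avoid revisiting cells, the algorithm must therefore read the array roughly from left to right. It must do so under every schedule, and this forces long chains in its DAG.

\begin{theorem}\label{thm:lower}
Let $0<\eps\le1$ and $\eps^2m\ge3ML$. A deterministic EREW partition algorithm that incurs at most $(1+\eps)m$ cache misses on every input of size $n$ has worst-case span $\Omega(\eps^{-1}\log n)$.
\end{theorem}
\begin{proof}
Let $T$ be the worst-case span. We may assume $T<L/\eps$, and then
\begin{equation}\label{eq:small}
M(T+1)+1\le3ML/\eps\le\eps m .
\end{equation}
For each position $i$, fix a predecessor $\alpha_i$ and a successor $\beta_i$. For $C\subseteq[0,n)$, let $I_C$ be the input with $\alpha_i$ at each $i\in C$ and $\beta_i$ elsewhere.

On any input, at most one cell is never accessed. Indeed, if cells $i<i'$ were both untouched, then placing $\beta_i$ and $\alpha_{i'}$ in them would leave the execution unchanged and make the output wrong. So at least $m-1$ lines are loaded, and at most $\eps m+1$ misses are reloads.

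Consider the DAG of the execution on $I_{[0,n)}$. Besides the serial order, we use the \defn{mirrored order}, which runs the second child of every fork before the first. Two instructions that are unordered in the DAG lie in different branches of some fork, so they appear in opposite orders in the two. (These are the English and Hebrew orders of Nudler and Rudolph \cite{NR}.) Put $\Delta=\lceil4\eps n\rceil$.

\medskip\noindent\emph{Claim. Let $D$ be a prefix of either order, let $C$ be the set of cells of $A$ that it accesses, and let $k=|C|$. Then $|C\setminus[0,k)|\le\Delta$.}
\medskip

The set $D$ contains all DAG ancestors of its instructions, and it reads no cell of $A$ outside $C$. On input $I_C$, a schedule that begins with $D$ therefore executes $D$ exactly as before. Because the algorithm is EREW, the serial execution on $I_C$ also contains these instructions, with the same results. Moreover, for each cell, the accesses in $D$ precede all other accesses.

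In the serial execution on $I_C$, call an instruction of $D$ a \defn{transition} if the next instruction is not in $D$. If $D$ is a serial prefix, there is at most one transition. Suppose instead that $D$ is a mirrored prefix ending at $v$. Then $D$ consists of $v$, its ancestors, and the entire second branch of each fork whose first branch contains $v$. One transition may occur at $v$. Each fork enclosing $v$ contributes at most one more: on entering its first branch if $v$ lies in the second, or on leaving its second branch if $v$ lies in the first. In either case there are at most $T+1$ transitions.

Now let $i\in C$ with $i\ge k$. The input $I_C$ has $k$ predecessors, so cell $i$ must end up holding a successor. No instruction of $D$ ever sees a successor. Hence cell $i$ is accessed in $D$ and later outside $D$, with a transition in between. Its line is either in cache at that transition, or is reloaded afterwards. By \eqref{eq:small}, the number of such lines is at most $M(T+1)+\eps m+1\le2\eps m$. They contain at most $2\eps mb\le\Delta$ cells. This proves the claim.

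\medskip
Return to the execution on $I_{[0,n)}$. For $k\le n-1$, let $X_k$ and $Y_k$ be the sets of the first $k$ distinct cells of $A$ accessed in the serial and mirrored orders. By the claim, each of these sets has at most $\Delta$ cells outside $[0,k)$, and hence omits at most $\Delta$ cells of $[0,k)$. Let $k_j=5j\Delta$ and $J=\lfloor(n-1)/(5\Delta)\rfloor$. For $1\le j\le J$, define
\[
B_j=(X_{k_j}\cap Y_{k_j})\setminus(X_{k_{j-1}}\cup Y_{k_{j-1}}).
\]
This set contains all but at most $4\Delta$ cells of $[k_{j-1},k_j)$, so $|B_j|\ge\Delta$.

Accesses to a cell are totally ordered by the DAG, so its first access is the same instruction in both orders. Let $V_j$ be the set of first accesses to the cells of $B_j$. Every instruction of $V_j$ comes before every instruction of $V_{j+1}$ in both orders, and therefore precedes it in the DAG.

Since out-degrees are at most two, fewer than $2^r$ instructions lie at distance less than $r$ from any given instruction. So from any instruction of $V_j$, some instruction of $V_{j+1}$ is reachable and lies at distance at least $\lfloor\log_2\Delta\rfloor$. The same holds from the initial instruction to $V_1$. Concatenating these paths gives
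\[
T\ge J\lfloor\log_2\Delta\rfloor .
\]
The hypothesis implies $\eps n\ge\sqrt n$, so $\log_2\Delta=\Omega(\log n)$. If $\eps\le1/50$, then $J=\Omega(1/\eps)$, and the theorem follows. For larger $\eps$, the same degree argument applied to the $n-1$ necessary accesses gives $T=\Omega(\log n)$.
\end{proof}

\begin{corollary}
Suppose $M\ge L^{15}$ and $m\ge3ML^3$.
\begin{enumerate}
\item For $\log(b\log n)/\log n\le\eps\le1$, the optimal span of a deterministic EREW algorithm with $(1+O(\eps))m$ misses is $\Theta(\eps^{-1}\log n)$.
\item For every $b$ and every function $f(n)\ge1$, a deterministic EREW algorithm with $(1+o(1))m$ misses and span $O(f(n)\log n)$ exists if and only if $f(n)\to\infty$.
\end{enumerate}
\end{corollary}
\begin{proof}
Theorem~\ref{thm:lower} applies to every $\eps\ge1/L$. In the range of part 1, the first term dominates the span in Theorem~\ref{thm:det}. For part 2, that span is always $O(\eps^{-2}\log n)$, so we may take $\eps=\max(f(n)^{-1/2},1/L)$. Conversely, if the number of misses is $(1+\eps_n)m$ with $\eps_n\to0$, then Theorem~\ref{thm:lower} with $\eps=\max(\eps_n,1/L)$ gives span $\omega(\log n)$.
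\end{proof}

\section{Conclusion and Open Questions}\label{sec:open}

Parallel partition can be performed in place with optimal work, optimal span, and $(1+o(1))m$ cache misses, all at once. In the binary fork-join model with exclusive accesses, this is possible with randomization and impossible without it. Our results are asymptotic. We have not implemented the algorithms or tried to minimize the exponent in the cache size.

Three questions remain. First, our deterministic bounds do not match when $\eps$ is much smaller than $\log(b\log n)/\log n$. Is a term of order $\eps^{-2}\log b$ necessary there? Second, Theorem~\ref{thm:span} is cache-oblivious, but the single-pass algorithms use the value of $b$. Can that dependence be removed? Third, our algorithms are not stable. Stable partition can be done serially in linear time and constant space \cite{KP}. Can it be done in the strong PIP model with linear work and span $O(\log n)$?

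\begin{thebibliography}{99}
\bibitem{ABB} U.~A. Acar, G.~E. Blelloch, and R.~D. Blumofe. The data locality of work stealing. In \emph{SPAA}, 2000.
\bibitem{BR} M.~Bellare and J.~Rompel. Randomness-efficient oblivious sampling. In \emph{FOCS}, 1994.
\bibitem{Blelloch} G.~E. Blelloch. Programming parallel algorithms. \emph{Communications of the ACM}, 39(3), 1996.
\bibitem{BFGS} G.~E. Blelloch, J.~T. Fineman, Y.~Gu, and Y.~Sun. Optimal parallel algorithms in the binary-forking model. In \emph{SPAA}, 2020.
\bibitem{BL} R.~D. Blumofe and C.~E. Leiserson. Scheduling multithreaded computations by work stealing. \emph{Journal of the ACM}, 46(5), 1999.
\bibitem{FP} R.~S. Francis and L.~J.~H. Pannan. A parallel partition for enhanced parallel quicksort. \emph{Parallel Computing}, 18(5), 1992.
\bibitem{FriasPetit} L.~Frias and J.~Petit. Parallel partition revisited. In \emph{WEA}, 2008.
\bibitem{GS} M.~T. Goodrich and V.~Sridhar. Raiders of the lost log: Synchronous parallel in-place models and algorithms. arXiv:2606.15969, 2026.
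\bibitem{GOS} Y.~Gu, O.~Obeya, and J.~Shun. Parallel in-place algorithms: Theory and practice. In \emph{APOCS}, 2021. arXiv:2103.01216.
\bibitem{HM} C.~Hutton and A.~Melrod. Encoding schemes for parallel in-place algorithms. arXiv:2503.06999, 2025.
\bibitem{KP} J.~Katajainen and T.~Pasanen. Stable minimum space partitioning in linear time. \emph{BIT}, 32(4):580--585, 1992.
\bibitem{KW} W.~Kuszmaul and A.~Westover. In-place parallel-partition algorithms using exclusive-read-and-write memory. arXiv:2004.12532, 2020. Brief announcement in \emph{SPAA}, 2020.
\bibitem{Munro} J.~I. Munro. An implicit data structure supporting insertion, deletion, and search in $O(\log^2n)$ time. \emph{Journal of Computer and System Sciences}, 33(1), 1986.
\bibitem{MRS} J.~I. Munro, V.~Raman, and J.~S. Salowe. Stable in situ sorting and minimum data movement. \emph{BIT}, 30, 1990.
\bibitem{NR} I.~Nudler and L.~Rudolph. Tools for the efficient development of efficient parallel programs. In \emph{First Israeli Conference on Computer Systems Engineering}, 1986.
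\bibitem{ST} D.~D. Sleator and R.~E. Tarjan. Amortized efficiency of list update and paging rules. \emph{Communications of the ACM}, 28(2), 1985.
\bibitem{TZ} P.~Tsigas and Y.~Zhang. A simple, fast parallel implementation of quicksort and its performance evaluation on SUN Enterprise 10000. In \emph{Euromicro PDP}, 2003.
\end{thebibliography}

\end{document}
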